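\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lengths}{\mathcal{L}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\tbar}{\overline{T}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{cornonumber}{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rk}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Prescribing the lengths of maximal green sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which sets of integers occur as the set of lengths of the maximal green sequences of a quiver? Br\"ustle, Dupont and P\'erotin predicted that only intervals do, and this is known in finite type and for tame acyclic quivers. We solve the problem for finite sets, up to translation: every non-empty finite set occurs. The number of spectra (sets of $c$-vectors) of each length can be prescribed as well. The construction has a parallel in the comparison, due to Marsh and Palu, of the two sides of a mutation of rigid objects through a subcategory which they share.
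\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction and main results}

The purpose of this paper is to determine, up to translation, the finite sets which occur as the set $\lengths(Q)$ of lengths of the maximal green sequences of a quiver $Q$. We begin with an example.

Let $Q$ be the quiver $u\to b$. We record a green sequence by the $c$-vectors at which it mutates, and write each vertex for the corresponding basis vector. There are two maximal green sequences,
$$u,\ b\qquad\text{and}\qquad b,\ u+b,\ u,$$
so that $\lengths(Q)=\{2,3\}$. They are the two sides of a pentagon in the exchange graph. Pushing a green sequence across a pentagon or a square changes its length by at most one. Thus $\lengths(Q)$ is an interval whenever such moves connect all maximal green sequences of $Q$.

Maximal green sequences were introduced by Keller~\cite{Ke}. Each of them factorises the refined Donaldson--Thomas invariant of $Q$ into quantum dilogarithms, one for each $c$-vector at which it mutates. The set of these $c$-vectors will be called its \emph{spectrum}; in physics it is the BPS spectrum of a finite chamber~\cite{ACCERV}. The study of $\lengths(Q)$ was begun in~\cite{BDP}, where the No Gap Conjecture \cite[Conjecture 2.22]{BDP} predicts that it is always an interval. Garver and McConville~\cite{GM} proved this in mutation type $A$ and for oriented cycles. Hermes and Igusa~\cite{HI} proved it in finite type and for tame acyclic quivers. The extreme values of $\lengths(Q)$ have been computed for several families \cite{AI,GMS,KN}, and the problem of determining which lengths are achieved is raised in~\cite{GMS}. Gaps were known for valued quivers~\cite{BDP} and for general finite-dimensional algebras (see~\cite{KN}), where there are polygons with more than five sides.

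A second example shows where other sets of lengths come from. Consider the quiver with sources $u,y$, sinks $b,h$, and one arrow from each source to each sink. It has the maximal green sequence
$$h,\ h+y,\ h+u,\ h+u+y,\quad b,\ b+y,\ b+u,\ b+u+y,\quad u,\ y,$$
and another one with $b$ and $h$ exchanged. As long as $u$ and $y$ come last, the two blocks of four cannot be interleaved, because a one-parameter family of representations is in the way. So there is a genuine binary choice, although it does not yet affect the length. Now add a vertex $z$ with an arrow $b\to z$, and suppose that we could force all the $c$-vectors involving $z$ to occur between the two blocks. There would be one such $c$-vector if the block of $b$ came first, and five if it came second.

We show how to force this, how to make several such choices depend on one another, and how to remove every other source of variation in the length.

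\begin{thmx}\label{theoremA}
Let $L$ be a non-empty finite set of integers. For every sufficiently large integer $N$, there is a connected quiver $Q$, with at most two arrows between any two vertices, such that
$$\lengths(Q)=N+L.$$
\end{thmx}

The theorem does not say how many sequences of each length there are. This cannot be prescribed naively, since commuting mutations may be reordered. It can be prescribed if one counts spectra.

\begin{thmx}\label{theoremB}
Let $l_0\leq l_1\leq\dots\leq l_r$ be integers. For every sufficiently large $N$, there is a connected quiver, with at most two arrows between any two vertices, whose maximal green sequences have exactly $r+1$ distinct spectra $S_0,\dots,S_r$, and such that every sequence with spectrum $S_i$ has length $N+l_i$.
\end{thmx}

\begin{cornonumber}
Every finite pattern of gaps occurs in the set of lengths of some quiver. In particular, the No Gap Conjecture does not hold.
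\end{cornonumber}

Some translation is unavoidable: a quiver with a maximal green sequence of length $1$ has a single vertex, so that $\{1,3\}$ does not occur. We do not determine the least possible $N$, and we say nothing about infinite sets of lengths. Our quivers have oriented cycles, so the results do not apply to the class of acyclic quivers.

Our argument has a parallel in the work of Marsh and Palu~\cite{MP} on nearly Morita equivalence~\cite{BMR}. They compare the two sides of a mutation of a rigid object, which need not be maximal, through one subcategory having a description from each side. On that subcategory, mutation acts linearly. Two of our steps resemble this. First, by following an auxiliary rigid object through the mutations, we can force a green sequence to pass through it. Second, our basic quiver is not acyclic, but one half of it is, and the other half becomes acyclic on the far side of one mutation. The two halves can therefore be studied with hereditary algebras and the answers compared. We state both steps combinatorially, relying on \cite{BHIT}, \cite{Mu} and \cite{Ig}.

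These tools are set up in Sections~\ref{s:setup} and~\ref{s:transport}. Theorems~\ref{theoremA} and~\ref{theoremB} are deduced in Subsection~\ref{ss:statement} from a more general result, Theorem~\ref{t:main}, whose proof takes up the rest of Section~\ref{s:switches}. Section~\ref{s:examples} contains two examples.

\section{Setup and notation}\label{s:setup}

Quivers are finite and have no loops or $2$-cycles. We identify the vertices of a quiver $Q$ with the standard basis of $\Z^{Q_0}$, and write $x^\ast$ for the coordinate form at the vertex $x$. We also write $c_x$ for $x^\ast(c)$, and say that $c$ \emph{contains} $x$ if $c_x\neq0$. The skew-symmetric form of $Q$ is given by
$$\pair{x}{y}=\#\{x\to y\}-\#\{y\to x\}.$$
The symbol $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

We follow the conventions of~\cite{BDP}. The $c$-vectors of a seed form a basis of $\Z^{Q_0}$, each of them is positive or negative~\cite{DWZ}, and their pairings count the arrows of the mutated quiver~\cite{NZ}. Mutation at a positive $c$-vector $c$ acts on the $c$-vectors by
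\begin{equation}\label{e:rule}
c\mapsto -c,\qquad o\mapsto o+\max(\pair{o}{c},0)\,c\quad\text{for } o\neq c.
\end{equation}
When $\pair{o}{c}=1$, we say that $o$ \emph{absorbs} $c$. A \emph{maximal green sequence} is a sequence $\sigma=(c^1,\dots,c^\ell)$ of such mutations which starts at the standard basis and ends when all $c$-vectors are negative. The final basis is then the negative of the standard one. We call the $c^i$ the \emph{terms} of $\sigma$, and write $C(l)$ for the basis reached after $l$ steps.

We use three known results.

\begin{itemize}
\item[(F1)] \cite[Theorem 4]{BHIT} A maximal green sequence never mutates at the target of a multiple arrow. That is, $\pair{o}{c^{l+1}}\leq1$ for all $o\in C(l)$. (The arrows in \cite{BHIT} are opposite to ours.)
\item[(F2)] \cite{Mu}, \cite[Theorem 3.3]{GMS} If $Q'$ is a full subquiver of $Q$, then the terms of $\sigma$ supported on $Q'$ form a maximal green sequence of $Q'$, the \emph{restriction} of $\sigma$. In particular, each vertex occurs exactly once as a term.
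\item[(F3)] \cite{Ig}, see also \cite[Appendix]{KD}. Let $Q$ be acyclic. Each term $c^i$ is the dimension vector of an exceptional complex representation $M_i$, and $\Hom(M_j,M_i)=0$ for $i<j$. Every non-zero representation has a filtration whose factors, read from the bottom upwards, are $M_{i_1},\dots,M_{i_p}$ with $i_1\geq\dots\geq i_p$.
\end{itemize}

An exceptional representation is determined by its dimension vector. So, in the acyclic case, no term is repeated, and we identify terms with representations. We will often use the following consequences of the vanishing in (F3). If the indecomposable projective at $x$ is a term, then no earlier term contains $x$. If the indecomposable injective at $x$ is a term, then no later term contains $x$. If the simple at $x$ lies in the socle of a term, then $x$ does not come after that term.

A representation is \emph{thin} if its vector spaces have dimension at most one. The thin representations which we write down have non-zero maps along all arrows in their support.

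\section{Transport along a green sequence}\label{s:transport}

\subsection{The two sides of a mutation}

Let $T=\tbar\oplus R$ be a rigid object of a Hom-finite Krull--Schmidt triangulated category. Let $T'=\tbar\oplus R^\ast$ be its mutation, with exchange triangle $R^\ast\to B\to R\to\Sigma R^\ast$. The key lemma of Marsh and Palu \cite[Lemma 2.7]{MP} is the equality
$$T\ast\Sigma\tbar=\tbar\ast\Sigma T'.$$
Concretely, a cone of a morphism $\tbar_1\to\tbar_0\oplus R^a$ is also a cone of a morphism $\tbar_1\oplus (R^\ast)^a\to\tbar_0\oplus B^a$. On this subcategory, the index therefore changes by the linear substitution $[R]\mapsto[B]-[R^\ast]$; compare~\cite{DK}.

Rule~\eqref{e:rule} is this substitution. If $\theta$ is a linear form, then the values of $\theta$ on the $c$-vectors change as the index of an object of $T\ast\Sigma\tbar$ does, and the condition of lying in that subcategory becomes $\theta(c)\geq0$. This dictionary explains the statements below, but their proofs do not depend on it. The first statement moves a whole green sequence to the other side of a mutation.

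\begin{lemma}\label{l:rotation}
Let $(t,c^2,\dots,c^\ell)$ be a maximal green sequence of $Q$. Identify the standard basis for $\mu_tQ$ with $C(1)$. Then $(c^2,\dots,c^\ell,-t)$ is a maximal green sequence of $\mu_tQ$.
\end{lemma}

\begin{proof}
By the Rotation Lemma \cite[Theorem 3]{BHIT}, removing the first mutation and appending a suitable one gives a maximal green sequence of $\mu_tQ$. The identification preserves the skew-symmetric forms, and both sequences obey~\eqref{e:rule}. So the first $\ell-1$ terms are $c^2,\dots,c^\ell$, and they lead to the basis $\{-x: x\in Q_0\}$. The identification only changes the coordinate at $t$, so $-t$ is the only one of these vectors which can be positive for $\mu_tQ$.
\end{proof}

\subsection{Checkpoints}

\begin{defi}
Let $\theta:\Z^{Q_0}\to\Z$ be linear. A maximal green sequence $\sigma$ \emph{meets $\theta$ at time $l$} if
$$\theta(c^i)\leq0\ \text{ for } i\leq l,\qquad \theta\geq0\ \text{ on } C(l),\qquad \theta(c^i)\geq0\ \text{ for } i>l.$$
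It \emph{satisfies} a pair $(\theta,\theta')$ if it meets $\theta$ at some time $l$ and $\theta'$ at some time $l'\geq l$.
\end{defi}

The middle condition says that $\theta$ represents a rigid object, usually not maximal, whose summands belong to the $l$th cluster-tilting object. The next proposition forces a sequence to visit such objects in a given order. Recording an index by the arrows at an extra vertex is a familiar device from the theory of coefficients; the point here is to double those arrows.

\begin{prop}\label{p:checkpoint}
Let $(\theta_a)_{a\in I}$ be linear forms indexed by a finite poset $I$. Form a quiver $Q^I$ by adding the elements of $I$ to $Q$ as vertices, with
$$\pair{a}{x}=2\theta_a(x)\ \text{ for } x\in Q_0,\qquad \pair{a}{a'}=2\ \text{ for } a<a',$$
and no arrows between incomparable elements. Then the maximal green sequences of $Q^I$ are exactly those obtained as follows: take a maximal green sequence of $Q$, and insert each $a\in I$ once, at a time when $\theta_a$ is met, in such a way that $a$ precedes $a'$ whenever $a<a'$.
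\end{prop}

\begin{proof}
Consider a maximal green sequence of $Q^I$. We claim that, throughout, the $c$-vector of each $a\in I$ is $\pm a$ and all other $c$-vectors lie in $\Z^{Q_0}$. Suppose that this holds before a mutation at $c$, and let $o$ be another $c$-vector. If $o$ or $c$ is $\pm a$, then $\pair{o}{c}$ is even, so that $\pair{o}{c}\leq0$ by (F1). The claim follows from~\eqref{e:rule}. It also follows that the mutation at $a$ only changes the sign of $a$, and that the remaining terms form a maximal green sequence of $Q$.

The inequalities just obtained are: $\pair{a}{c}\leq0$ for the terms $c$ before $a$; $\pair{o}{a}\leq0$ for the $c$-vectors $o$ present when $a$ is mutated; and $\pair{-a}{c}\leq0$ for the terms $c$ after $a$. They say precisely that $\theta_a$ is met at that time and that the order on $I$ is respected. Conversely, if these inequalities hold, then~\eqref{e:rule} shows that the enlarged sequence is a maximal green sequence.
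\end{proof}

\begin{rk}\label{r:pairs}
(a) Suppose that $\sigma$ satisfies $(\theta,\theta')$. Let $c,c'$ be terms with $\theta(c)<0$ and $\theta'(c')>0$. Then $c$ strictly precedes $c'$, and we have $\theta'(c)\leq0$ and $\theta(c')\geq0$.

(b) The $x$-coordinates of the $c$-vectors only change at terms containing $x$. Hence $\sigma$ meets $x^\ast$ at every time before the first such term, and meets $-x^\ast$ at every time after the last one. So $\sigma$ satisfies $(-x^\ast,y^\ast)$ if and only if all terms containing $x$ strictly precede all terms containing $y$. We denote this condition by $x\prec y$.
\end{rk}

\subsection{Grids}

The first lemma of this subsection will be used to construct green sequences, and the second to show that there are no others.

\begin{lemma}\label{l:grid}
Suppose that a seed has $c$-vectors $\gamma,\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_q$, with $p,q\geq0$, spanning a full subquiver
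$$\alpha_p\to\dots\to\alpha_1\to\gamma\leftarrow\beta_1\leftarrow\dots\leftarrow\beta_q.$$
Suppose that the vectors $Y(i,j)=\gamma+\alpha_1+\dots+\alpha_i+\beta_1+\dots+\beta_j$ are positive, for $0\leq i\leq p$ and $0\leq j\leq q$. Then one can mutate at the $Y(i,j)$ in lexicographic order. After row $i<p$, the given $c$-vectors have become $-Y(i,q)$, $Y(i+1,0)$, the $\alpha_l$ with $l\neq i+1$, and the $\beta_l$. After row $p$, they have become $-Y(p,q)$, the $\alpha_l$ and the $\beta_l$.
\end{lemma}

\begin{proof}
We have
\begin{gather*}
\pair{Y(i,j)}{Y(i',j')}=\sgn(i-i')+\sgn(j-j'),\\
\pair{\alpha_l}{Y(i,j)}=[l-1\leq i\leq l],\qquad \pair{\beta_l}{Y(i,j)}=[l-1\leq j\leq l].
\end{gather*}
Use induction, ignoring vectors whose indices are out of range. Just before the step $(i,0)$, the vectors are $Y(i,0)$, $-Y(i-1,q)$, the $\alpha_l$ with $l\neq i$, and the $\beta_l$. Just before a step $(i,j)$ with $j\geq1$, they are $Y(i,j)$, $-Y(i,j-1)$, $Y(i+1,0)$, $-Y(i-1,q)$, the $\alpha_l$ with $l\neq i,i+1$, and the $\beta_l$ with $l\neq j$. Indeed, the formulas show that the only absorptions at the step $(i,j)$ are
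\begin{gather*}
\beta_{j+1}\mapsto Y(i,j+1),\qquad -Y(i,j-1)\mapsto\beta_j,\\
\alpha_{i+1}\mapsto Y(i+1,0)\ \text{ if } j=0,\qquad -Y(i-1,q)\mapsto\alpha_i\ \text{ if } j=q.\qedhere
\end{gather*}
\end{proof}

For $p,q\geq1$, let $K_{p,q}$ be the quiver formed by two chains $\alpha_p\to\dots\to\alpha_1$ and $\beta_q\to\dots\to\beta_1$, two sinks $b$ and $h$, and an arrow from each of $\alpha_1,\beta_1$ to each of $b,h$. For a sink $g$, put $Y_g(i,j)=g+\alpha_1+\dots+\alpha_i+\beta_1+\dots+\beta_j$.

\begin{lemma}\label{l:twins}
Consider a maximal green sequence of $K_{p,q}$ in which every term containing a sink precedes all the $\alpha_l$ and $\beta_l$. Then the terms containing a sink are exactly the $Y_b(i,j)$ and the $Y_h(i,j)$. Moreover, either all the $Y_h(i,j)$ precede all the $Y_b(i,j)$, or the reverse holds.
\end{lemma}

\begin{proof}
A term supported on the chains has some $\alpha_l$ or $\beta_l$ in its socle, so it comes after all terms containing a sink. Apply (F3) to a thin representation whose socle is supported on the sinks. The bottom factor contains a sink. The other factors are earlier, so each of them contains a sink too. In particular, the thin representation $Y_g(i,j)$ has only one factor, and is a term.

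Now take the thin representation supported on the whole of $K_{p,q}$. The Euler form vanishes on it, so it has self-extensions and is not a term. It therefore has exactly two factors, each containing one sink. Say that the bottom one contains $b$. Being a subrepresentation which vanishes at $h$, it is the simple projective $b$. The other factor is then the injective $Y_h(p,q)$, and it precedes $b$. Hence every term containing $h$ precedes every term containing $b$.

A term containing just one sink is an indecomposable representation of a quiver of type $A$, so it is one of the $Y_g(i,j)$.
\end{proof}

\section{Switches}\label{s:switches}

\subsection{Notation and statement of main results}\label{ss:statement}

Let $m\geq2$ and $n\geq1$. A \emph{switch of type $(m,n)$} is the quiver with arrows
\begin{gather*}
u_m\to\dots\to u_1,\qquad s=y_{n+1}\to y_n\to\dots\to y_1,\\
u_1\to g,\quad y_1\to g,\quad g\to t\quad\text{for } g\in\{b,h\},\qquad t\to u_1,\qquad t\rightrightarrows s.
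\end{gather*}
We call $b$ and $h$ its \emph{arms}, and $u_1,\dots,u_m,y_1,\dots,y_{n+1}$ its \emph{chain vertices}. Each arm $g$ has \emph{weight} $\omega(g)=(m+1)(n+1)$. It is convenient to write $u_0$ for the vector $-t$, and to put
$$X_g(i,j)=g+t+(u_0+\dots+u_i)+(y_1+\dots+y_j)$$
for $-1\leq i\leq m$ and $0\leq j\leq n+1$ with $(i,j)\neq(-1,n+1)$. These vectors are positive. Those in row $i=-1$ contain $t$, those in column $j=n+1$ contain $s$, and $X_g(0,0)=g$.

A \emph{design} consists of switches numbered $1,\dots,k$, a totally ordered finite set $Z$, and, for each $z\in Z$, a set $\Gamma(z)$ consisting of one arm, or of two arms of different switches. We write $t_\pi,s_\pi$ for the vertices $t,s$ of switch $\pi$, and put $\deg g=\#\{z: g\in\Gamma(z)\}$. A set $\Lambda$ consisting of one arm of each switch is \emph{admissible} if $\#(\Gamma(z)\cap\Lambda)\leq1$ for every $z$.

The \emph{core} $Q^\circ$ of the design is obtained as follows. Identify the vertices $u_m$ of all the switches to a single vertex $w$. Add the elements of $Z$ as vertices. For each $z$ and each $g\in\Gamma(z)$, add arrows $g\to z\to s_\pi$, where $\pi$ is the switch of $g$.

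For a switch with arms $b,h$, and for a chain vertex $v$, define
$$\theta_t=b^\ast+h^\ast-t^\ast,\qquad \theta_v=v^\ast-\sum_g g^\ast,$$
where $g$ runs over the arms of the switches containing $v$. A maximal green sequence of $Q^\circ$ is \emph{regulated} if it satisfies the following conditions.
\begin{itemize}
\item[(C1)] $(\theta_{t_\pi},x^\ast)$, for every $\pi$ and every vertex $x\notin\{t_1,\dots,t_k\}$.
\item[(C2)] $(-x^\ast,\theta_v)$, for every chain vertex $v$ and every vertex $x$ which either is not a chain vertex or has an arrow to $v$.
\item[(C3)] $t_\pi\prec s_\pi$ for every $\pi$; $t_\pi\prec x\prec s_\pi$ whenever $x$ lies in $Z$ or is an arm of a switch $\rho>\pi$; and $z\prec z'$ for $z<z'$ in $Z$.
\end{itemize}

Let $S^\circ$ be the set consisting of the vertices of $Q^\circ$ and all the vectors $X_g(i,j)$. For an admissible set $\Lambda$, put
$$S(\Lambda)=S^\circ\cup\{z+X_b(i,j) : z\in Z,\ b\in\Gamma(z)\cap\Lambda,\ 0\leq i\leq m,\ 0\leq j\leq n\},$$
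where $(m,n)$ is the type of the switch of $b$.

\begin{theo}\label{t:main}
The spectra of the regulated maximal green sequences of $Q^\circ$ are exactly the sets $S(\Lambda)$ with $\Lambda$ admissible. No term of such a sequence is repeated, so that its length is
$$\#S^\circ+\sum_{b\in\Lambda}\omega(b)\deg b.$$
\end{theo}

The proof is given in the next two subsections. We first deduce the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{theoremB}]
Suppose that $r\geq1$, and put $d_i=l_i-l_{i-1}$. For $1\leq i\leq r$, take a switch of type $(2,2)$ with arms $p_i,\bar p_i$, and a switch of type $(3,1)$ with arms $q_i,\bar q_i$. Their weights are $9$ and $8$. Take one element of $Z$ for each of the sets
$$\{p_i,\bar q_i\},\quad\{\bar p_i,q_i\}\quad(1\leq i\leq r),\qquad\{\bar p_i,p_{i+1}\}\quad(1\leq i<r).$$
Then add elements $z$ for which $\Gamma(z)$ is a single arm, so as to arrange that
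$$\deg p_i=\deg\bar p_i+d_i,\qquad \deg\bar q_i=\deg q_i+d_i.$$
The admissible sets are
$$\Lambda_j=\{p_i,q_i:i\leq j\}\cup\{\bar p_i,\bar q_i:i>j\},\qquad 0\leq j\leq r.$$
Passing from $\Lambda_{j-1}$ to $\Lambda_j$ increases the length in Theorem~\ref{t:main} by $9d_j-8d_j=d_j$. The sets $S(\Lambda_j)$ are distinct, because every arm $g$ lies in some $\Gamma(z)$, and $z+g\in S(\Lambda)$ if and only if $g\in\Lambda$.

Now apply Proposition~\ref{p:checkpoint} to $Q^\circ$. For each pair $(\theta,\theta')$ in (C1)--(C3), the poset $I$ has two elements $a<a'$ with $\theta_a=\theta$ and $\theta_{a'}=\theta'$, and there are no other relations. The maximal green sequences of the resulting quiver are obtained from the regulated ones by inserting the elements of $I$, and each regulated sequence admits such an insertion. So the spectra are the $S(\Lambda_j)\cup I$, and the lengths are $N_0+l_j$ for some $N_0$. All the forms used are non-zero and have coefficients in $\{0,\pm1\}$. Hence the quiver is connected and has at most two arrows between any two vertices.

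Finally, every sequence meets the form $x^\ast$ at time $0$. Adding to $I$ an isolated element with this form thus replaces $N_0$ by $N_0+1$, which gives all larger $N$. If $r=0$, apply this last step to the quiver with one vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremA}]
Apply Theorem~\ref{theoremB} to the elements of $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}: the possible spectra}

In this subsection, $\sigma$ is a regulated maximal green sequence of $Q^\circ$. We first locate the terms containing neither an arm nor an element of $Z$. We then study each switch from the two sides of the mutation at $t$ (Lemma~\ref{l:switch}), show that no term mixes the switches (Lemma~\ref{l:nomix}), and finally find the terms containing an element of $Z$ (Lemma~\ref{l:z}).

\begin{lemma}\label{l:ends}
The sequence $\sigma$ begins with $t_1,\dots,t_k$ and ends with the chain vertices, in some order. Every other term contains an arm or an element of $Z$. If such a term contains a vertex $x\neq w$ of a switch, then it contains an arm of that switch.
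\end{lemma}

\begin{proof}
We use Remark~\ref{r:pairs}(a). By (C1), a term $c$ containing a vertex other than the $t_\pi$ comes after all the $t_\pi$, and satisfies $c_t\leq c_b+c_h$ for every switch. By (F2), the only terms supported on $\{t_1,\dots,t_k\}$ are the $t_\pi$ themselves.

By (C2), a term containing a vertex which is not a chain vertex precedes every chain vertex $v$, and satisfies $\theta_v\leq0$. A term $c$ supported on the chain vertices has connected support, by (F2) and (F3). It cannot contain both ends of an arrow $x\to v$, since we would then have $-x^\ast(c)<0$ and $\theta_v(c)>0$. So it is a single vertex. The remaining assertions follow from the inequalities $c_t\leq c_b+c_h$ and $\theta_v(c)\leq0$.
\end{proof}

The \emph{window} of a switch is the part of $\sigma$ lying strictly between the last term containing $t$ and the first term containing $s$.

\begin{lemma}\label{l:switch}
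The terms which are supported on a given switch and contain an arm are exactly the $X_g(i,j)$, each occurring once. The arms can be named $h$ and $b$ in such a way that $X_h(m,n)$ comes before the window and $b$ comes after it.
\end{lemma}

\begin{proof}
Since $t\prec s$, no term contains both $t$ and $s$. So we may consider separately the restrictions of $\sigma$ to the switch with $t$ deleted and to the switch with $s$ deleted.

The switch with $t$ deleted is $K_{m,n+1}$. By Lemma~\ref{l:ends}, Lemma~\ref{l:twins} applies. It gives the terms $X_g(i,j)$ with $i\geq0$, and shows that those of one arm precede those of the other.

The restriction to the switch with $s$ deleted begins with $t$. Mutation at $t$ cancels the arrows $u_1\to g$ and produces $K_{m+1,n}$. In the basis of Lemma~\ref{l:rotation}, its sinks are $b+t$ and $h+t$, and its chains are $u_m\to\dots\to u_0$ and $y_n\to\dots\to y_1$. A term contains one of these sinks if and only if it contains an arm, and $u_0$ is the last term of the rotated sequence. So Lemma~\ref{l:twins} applies again. It gives the terms $X_g(i,j)$ with $j\leq n$, and shows that those of one arm precede those of the other.

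Both lists contain the two arms, so the same arm $h$ comes first in both. By the second list, $X_h(m,n)$ precedes $X_b(-1,0)$, which contains $t$. By the first list, $b$ follows $X_h(0,n+1)$, which contains $s$.
\end{proof}

From now on, we call $h$ the \emph{early} arm and $b$ the \emph{late} arm of the switch. Let $\Lambda$ be the set of late arms.

\begin{lemma}\label{l:nomix}
A term $c$ which contains an arm but no element of $Z$ is supported on a single switch.
\end{lemma}

\begin{proof}
Let $\rho$ be the largest index such that $c$ contains an arm of switch $\rho$. By Lemma~\ref{l:ends}, $c$ is supported on the switches $1,\dots,\rho$. By (C3), it lies in the window of every switch $\pi<\rho$, so it contains neither $t_\pi$ nor $s_\pi$. It also avoids one of $t_\rho$ and $s_\rho$.

Restrict $\sigma$ to the union of the switches $1,\dots,\rho$, with all the $t_\pi,s_\pi$ for $\pi<\rho$ deleted, and with one of $t_\rho,s_\rho$ not contained in $c$ deleted. If $t_\rho$ has been deleted, this quiver is acyclic. Otherwise the restriction begins with $t_\rho$, and we use Lemma~\ref{l:rotation} to pass to the mutation at $t_\rho$, which is acyclic. This changes only the coordinate at $t_\rho$, and fixes the vectors supported on the earlier switches.

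Let $h,b$ be the early and late arms of a switch $\pi<\rho$. In our acyclic quiver, $X_h(m,n)$ is the injective at $h$ and $b$ is a simple projective. By Lemma~\ref{l:switch}, the first precedes $c$ and the second follows $c$. Hence $c_h=c_b=0$. Lemma~\ref{l:ends} now shows that $c$ is supported on switch $\rho$.
\end{proof}

\begin{lemma}\label{l:z}
The set $\Lambda$ is admissible. The terms containing a given $z\in Z$ are $z$ itself and, if $\Gamma(z)$ contains a late arm $b$, the vectors $z+X_b(i,j)$ with $0\leq i\leq m$ and $0\leq j\leq n$. Each of them occurs once.
\end{lemma}

\begin{proof}
By (C3), the terms containing $z$ lie in every window and contain no other element of $Z$. So they survive in the restriction to the acyclic quiver obtained by deleting $Z\setminus\{z\}$ and all the $t_\pi,s_\pi$. We work with representations of this quiver. By Lemmas~\ref{l:ends} and~\ref{l:switch}, the simples at the late arms and at the chain vertices come after all terms containing $z$.

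Let $M$ be a thin representation which vanishes at the early arms and has socle $z$. We claim that $M$ is a term. In the filtration given by (F3), the bottom factor contains $z$. Any other factor would be an earlier term with a late arm or a chain vertex in its socle, which is impossible. This proves the claim, and shows that the vectors in the statement are terms.

Suppose that $\Gamma(z)$ consists of two late arms. There are then two paths from $w$ to $z$, one through each of these arms, and they form an unoriented cycle. The thin representation supported on this cycle satisfies the hypotheses of the claim, but has self-extensions. This contradiction shows that $\Lambda$ is admissible.

Conversely, let $M$ be a term containing $z$. For each early arm $h$, the injective $X_h(m,n)$ precedes $M$, so $M$ vanishes at $h$. The socle of $M$ is therefore supported at $z$. If $\Gamma(z)$ contains no late arm, it follows that $M=z$. If it contains the late arm $b$, it follows that $M$ is supported on the tree
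$$u_m\to\dots\to u_1\to b\leftarrow y_1\leftarrow\dots\leftarrow y_n,\qquad b\to z,$$
and that all its maps are injective. Thus $M$ is given by two flags in the subspace $M_b$ of $M_z$. Two flags admit a common adapted basis, so the indecomposable representation $M$ is thin, and is on our list.
\end{proof}

Lemmas~\ref{l:ends}--\ref{l:z} show that $\sigma$ has spectrum $S(\Lambda)$, with $\Lambda$ admissible, and has no repeated term.

\subsection{Proof of Theorem~\ref{t:main}: existence}

Let $\Lambda$ be admissible. In each switch, we write $b$ for the arm in $\Lambda$ and $h$ for the other arm. Define the following sequences, where double indices run in lexicographic order and single indices in increasing order.
\begin{itemize}
\item For a switch $\pi$, the \emph{opening} $O_\pi$ consists of the $X_h(i,j)$ with $-1\leq i\leq m$ and $0\leq j\leq n$, followed by the $X_b(-1,j)$ with $0\leq j\leq n$.
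\item The \emph{closing} $F_\pi$ consists of the $X_h(i,n+1)$, then the $X_b(i,j)$ with $0\leq j\leq n$, then the $X_b(i,n+1)$, where $0\leq i\leq m$ throughout.
\item For $z\in Z$, the sequence $B_z$ consists of $z$, followed, if $\Gamma(z)$ contains an arm $b\in\Lambda$, by the $z+X_b(i,j)$ with $0\leq i\leq m$ and $0\leq j\leq n$.
\item The sequence $E$ lists the chain vertices so that $x$ precedes $v$ whenever $x\to v$.
\end{itemize}

\begin{prop}\label{p:existence}
The concatenation
$$t_1,\dots,t_k,\quad O_1,\dots,O_k,\quad (B_z)_{z\in Z},\quad F_k,\dots,F_1,\quad E$$
is a regulated maximal green sequence of $Q^\circ$.
\end{prop}

\begin{proof}
We first record the pairings that are needed. Within a switch, for any arms $g,g'$, we have
\begin{equation}\label{e:XX}
\pair{X_g(i,j)}{X_{g'}(i',j')}=\sgn(i-i')+\sgn(j-j'),
\end{equation}
except that the pairing is $0$ when one vector is in row $-1$ and the other is in column $n+1$. This exception comes from the double arrow $t\rightrightarrows s$. Similarly,
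\begin{equation}\label{e:chainX}
\begin{aligned}
\pair{u_l}{X_g(i,j)}&=[l-1\leq i\leq l]-2\,[l=0]\,[j=n+1],\\
\pair{y_l}{X_g(i,j)}&=[l-1\leq j\leq l]-2\,[l=n+1]\,[i=-1],
\end{aligned}
\end{equation}
and, for $z\in Z$,
\begin{equation}\label{e:zX}
\pair{z}{X_g(i,j)}=-[g\in\Gamma(z)]+[j=n+1]\,[\Gamma(z)\text{ meets the switch of }g].
\end{equation}
Finally, let $o$ and $X$ be supported on two different switches, and let $u$ and $u'$ be the vertices $u_{m-1}$ of these switches, respectively. Then
\begin{equation}\label{e:cross}
\pair{o}{X}=o_wX_{u'}-o_uX_w.
\end{equation}

\emph{Step 1: a single switch.} We show that its $c$-vectors pass through the following three states.
\begin{align*}
\text{Before } O_\pi:&\quad h+t,\ \ b+t,\ \ u_0,\dots,u_m,\ \ y_1,\dots,y_{n+1}.\\
\text{Between } O_\pi \text{ and } F_\pi:&\quad -X_h(m,n),\ \ X_h(0,n+1),\ \ -X_b(-1,n),\ \ b,\\
&\quad u_1,\dots,u_m,\ \ y_1,\dots,y_n.\\
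\text{After } F_\pi:&\quad -X_h(m,n+1),\ \ -X_b(m,n+1),\ \ u_0,\dots,u_m,\ \ y_1,\dots,y_{n+1}.
\end{align*}
The first state results from the mutation at $t$, which only the two arms absorb.

Apply Lemma~\ref{l:grid} with $\gamma=h+t$ and the chains $u_0,\dots,u_m$ and $y_1,\dots,y_n$. By~\eqref{e:XX}, the vector $b+t=X_b(-1,0)$ is unaffected. By~\eqref{e:chainX}, the vector $s$ is unaffected until it absorbs $X_h(0,n)$. It then equals $X_h(0,n+1)$, which pairs to zero with the remaining terms of this grid. Next, perform the first row of the corresponding grid for $\gamma=b+t$. The vector $-X_h(m,n)$ pairs negatively with its terms, and $X_h(0,n+1)$ pairs to zero with them, by the exception in~\eqref{e:XX}. This completes $O_\pi$ and gives the second state.

To begin $F_\pi$, apply Lemma~\ref{l:grid} with $\gamma=X_h(0,n+1)$, the chain $u_1,\dots,u_m$, and $q=0$. By~\eqref{e:XX} and~\eqref{e:chainX}, the only other vector affected is $-X_h(m,n)$, which absorbs the last term $X_h(m,n+1)$ and becomes $s$. Now resume the grid of $b+t$. As before, $s$ becomes $X_b(0,n+1)$. Then perform the last column for $b$ in the same way as for $h$. By~\eqref{e:chainX}, the vector $u_0$ pairs negatively with this column. By~\eqref{e:XX}, the vector $-X_h(m,n+1)$ is never affected. This gives the third state.

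\emph{Step 2: different switches do not interfere.} In each of the three states, every vector $o\neq w$ has $(o_w,o_u)$ equal to $(0,0)$, $(0,1)$ or $(-1,-1)$. Every vector $X=X_g(i,j)$ of another switch has $0\leq X_w\leq X_{u'}$. Hence $\pair{o}{X}\leq0$, by~\eqref{e:cross}. Moreover, no $z\in Z$ is affected by the openings, by~\eqref{e:zX}. So the sequence is green up to the end of $O_k$, and all switches are then in their second state.

\emph{Step 3: the sequences $B_z$.} We show that $B_z$ leaves the switches in their second state, and replaces $z$ by $-W_z$. Here $W_z=z+X_b(m,n)$ if $\Gamma(z)$ contains an arm $b\in\Lambda$, and $W_z=z$ otherwise.

The pairings of the four vectors $-X_h(m,n)$, $X_h(0,n+1)$, $-X_b(-1,n)$, $b$ with $z$ are
$$-[h\in\Gamma(z)],\qquad -[b\in\Gamma(z)],\qquad -[b\in\Gamma(z)],\qquad [b\in\Gamma(z)].$$
The chain vertices present in the second state, and the unmutated elements of $Z$, pair to zero with $z$. Also $\pair{-W_{z'}}{z}\leq0$ for $z'<z$. So $z$ is absorbed only by an arm $b\in\Gamma(z)\cap\Lambda$. By admissibility there is at most one such arm, and if there is none we are done.

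Otherwise, apply Lemma~\ref{l:grid} with $\gamma=z+b$ and the chains $u_1,\dots,u_m$ and $y_1,\dots,y_n$. Put $Y=z+X_b(i,j)$. The vector $-z$ absorbs the first term and becomes $b$, and $\pair{b}{Y}=1-[i>0]-[j>0]\leq0$ for the later terms. The other vectors are not affected, for the following reasons.
\begin{itemize}
\item Each of $X_h(0,n+1)$ and $-X_b(-1,n)$ pairs to $-1$ with $z$, and to at most $1$ with $X_b(i,j)$. The vector $-X_h(m,n)$ pairs non-positively with both.
\item The vectors $o\neq w$ of the other switches pair non-positively with $z$, and also with $X_b(i,j)$ by Step 2.
\item For $z'>z$, we have $\pair{z'}{Y}\leq0$ by~\eqref{e:zX}.
\item For $z'<z$ with $b\notin\Gamma(z')$, we have $\pair{W_{z'}}{Y}\geq0$ by~\eqref{e:zX} and~\eqref{e:cross}. For $z'<z$ with $b\in\Gamma(z')$, we have $\pair{W_{z'}}{Y}=\sgn(m-i)+\sgn(n-j)\geq0$.
\end{itemize}

\emph{Step 4: the closings.} By Steps 1 and 2, it remains to follow the vectors $-W_z$. Let $X$ be a term of $F_\pi$. If the arm of switch $\pi$ lying in $\Lambda$ is not in $\Gamma(z)$, then $\pair{z}{X}\geq0$ and $\pair{W_z}{X}\geq0$, by~\eqref{e:zX} and~\eqref{e:cross}. If that arm $b$ is in $\Gamma(z)$, then
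\begin{gather*}
\pair{W_z}{X_h(i,n+1)}=\sgn(m-i),\qquad \pair{z}{X_b(i,n+1)}=0,\\
\pair{W_z}{X_b(i,j)}=\sgn(m-i)+\sgn(n-j)-1\quad\text{for } j\leq n.
\end{gather*}
So $-W_z$ absorbs $X_b(m,n)$, becomes $-z$, and is otherwise unaffected. After $F_1$, the $c$-vectors are the chain vertices, the $-t_\pi$, the $-z$, and the $-X_g(m,n+1)$ for all arms $g$.

\emph{Step 5: the end.} By the choice of the order in $E$, no $c$-vector of the form $\pm v$, with $v$ a chain vertex, absorbs a term of $E$. Each of the other $c$-vectors has a negative coordinate outside the chain vertices. This coordinate does not change, so the vector remains negative. Hence our sequence is a maximal green sequence.

\emph{Step 6: the conditions.} Condition (C3) is clear from the order of the terms. For (C1), the form $\theta_{t_\pi}$ is non-positive on the first $k$ terms, and non-negative on $C(k)$ and on all later terms. So it is met at time $k$, and so is $x^\ast$, by Remark~\ref{r:pairs}(b).

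For (C2), the form $\theta_v$ is non-positive on all terms before $E$. On the basis found at the end of Step 4, it takes the value $1$ at $v$ and $0$ elsewhere. It vanishes on the terms of $E$ other than $v$, so these values persist until $v$ is mutated. Thus $\theta_v$ is met just before the term $v$. All terms containing a vertex $x$ as in (C2) have occurred by then, so $-x^\ast$ is met at the same time.
\end{proof}

The sequence in Proposition~\ref{p:existence} has spectrum $S(\Lambda)$. This completes the proof of Theorem~\ref{t:main}.

\section{Examples}\label{s:examples}

\subsection{A single switch}

Take one switch of type $(2,1)$, and one vertex $z$ with $\Gamma(z)=\{b\}$. Writing $u=u_1$ and $y=y_1$, the core has eight vertices and the arrows
\begin{gather*}
w\to u,\quad s\to y,\quad u\to b,\quad u\to h,\quad y\to b,\quad y\to h,\\
b\to t,\quad h\to t,\quad t\to u,\quad t\rightrightarrows s,\quad b\to z\to s.
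\end{gather*}
We abbreviate a sum of vertices to a word. For $\Lambda=\{b\}$, the sequence of Proposition~\ref{p:existence} is
\begin{gather*}
t;\qquad ht,\ hty,\ h,\ hy,\ hu,\ huy,\ huw,\ huwy,\ bt,\ bty;\\
z,\ zb,\ zby,\ zbu,\ zbuy,\ zbuw,\ zbuwy;\\
hys,\ huys,\ huwys,\ b,\ by,\ bu,\ buy,\ buw,\ buwy,\ bys,\ buys,\ buwys;\\
w,\ u,\ s,\ y.
\end{gather*}
It has length $34$. For $\Lambda=\{h\}$, exchange $b$ and $h$ and replace the second line by the single term $z$. This gives length $28$. After the checkpoints have been added, the set of lengths is $\{28+\#I,\ 34+\#I\}$.

\subsection{Realising $\{0,2,5\}$}

Here $r=2$, $d_1=2$ and $d_2=3$, so there are four switches. Five elements of $Z$ are attached to the pairs
$$\{p_1,\bar q_1\},\quad\{\bar p_1,q_1\},\quad\{p_2,\bar q_2\},\quad\{\bar p_2,q_2\},\quad\{\bar p_1,p_2\}.$$
We attach three further elements to $p_1$, two to $\bar q_1$, two to $p_2$ and three to $\bar q_2$. The degrees are then as follows.
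$$
\begin{array}{c|cccc|cccc}
g&p_1&\bar p_1&p_2&\bar p_2&q_1&\bar q_1&q_2&\bar q_2\\ \hline
\deg g&4&2&4&1&1&3&1&4
\end{array}
$$
For the three admissible sets, the sum in Theorem~\ref{t:main} takes the values
$$9\cdot3+8\cdot7=83,\qquad 9\cdot5+8\cdot5=85,\qquad 9\cdot8+8\cdot2=88.$$
As predicted by Theorem~\ref{theoremA}, the set of lengths is a translate of $\{0,2,5\}$.

\end{document}
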